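\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\vh}{\varphi}
\newcommand{\tX}{\widetilde X}
\newcommand{\dist}{\operatorname{dist}}

\title{Arc-smooth functions on semianalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

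\begin{document}

\begin{abstract}
A function on a closed set $X\subseteq\R^d$ is \emph{arc-smooth} if it is smooth along all smooth curves in $X$. On open sets (Boman) and on suitable closed sets with dense interior (Rainer) these are just the smooth functions. On singular sets of lower dimension there can be many more. We determine the arc-smooth functions on every closed semianalytic set $X$: a function is arc-smooth if and only if it becomes smooth on a uniformization of $X$ and on every real analytic germ $(\R^2,0)\to X$. These functions form a closed subalgebra of the smooth functions on the uniformization, cut out by explicit linear equations on jets along the fibers. The proof rests on an Artin approximation theorem for analytic inequalities which is uniform in the ramification. We obtain real analytic and finitely differentiable versions, an extension of Joris's theorem to all complex analytic sets, and the arc-smooth functions on cones without rational curves. The description fails on a compact subanalytic set in $\R^4$.
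\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subset of $\R^d$ inherits a smooth structure through the smooth curves that it contains. These curves single out an algebra of functions, and together they form a Fr\"olicher space \cite[Section 23]{KM97}. The same algebra consists of the smooth functions for the subset diffeology \cite{BKW}. We compute this algebra for all closed semianalytic sets, hence for all closed semialgebraic sets and all real and complex analytic sets. Throughout, \emph{smooth} means $\cC^\infty$, and \emph{analytic} means real analytic unless stated otherwise.

\subsection{Boman's theorem and its relatives}

Let $U\subseteq\R^n$ be open. For a positive sequence $M=(M_k)$, the class $\cC^M$ consists of the smooth maps whose derivatives of order $k$ are bounded on each compact set by $C^{k+1}k!\,M_k$, for some $C$. The sequence is non-quasianalytic if $\cC^M$ contains a non-zero function with compact support.

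\begin{result}[Boman \cite{Bom67}]\label{res:Boman}
A function $f:U\to\R$ is smooth if $f\circ c$ is smooth for all smooth curves $c:\R\to U$. It suffices to use the curves of class $\cC^M$, for one non-quasianalytic log-convex sequence $M$.
\end{result}

\begin{result}[Bochnak, Siciak \cite{Boc70,Sic70,BS19}]\label{res:BS}
A function $f:U\to\R$ is analytic in each of the following cases:
\begin{enumerate}
\item $f$ is smooth, and analytic on $U\cap\ell$ for every affine line $\ell$;
\item $n\ge2$ and $f$ is analytic on $U\cap\pi$ for every affine $2$-plane $\pi$.
\end{enumerate}
\end{result}

See \cite{BKK20} for a version of (2) on manifolds.

\subsection{Arc-smooth functions}

Let $X\subseteq\R^d$ be closed. We use the notation of Rainer \cite{Rai19}:
\begin{align*}
\cA^\infty(X)&:=\{f:X\to\R: f\circ c\in\cC^\infty\text{ for all smooth }c:\R\to X\},\\
\cA^\infty_M(X)&:=\{f:X\to\R: f\circ c\in\cC^\infty\text{ for all }c:\R\to X\text{ of class }\cC^M\},\\
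\cA^\omega(X)&:=\{f\in\cA^\infty(X): f\circ c\text{ is analytic for all analytic }c:\R\to X\}.
\end{align*}
The elements of $\cA^\infty(X)$ are the \emph{arc-smooth} functions. They include the algebra $\cC^\infty(X)$ of restrictions of smooth functions on $\R^d$, and $X$ is \emph{admissible} if there are no others. The set $X$ is \emph{fat} if its interior is dense in it. It is \emph{simple} if each of its points has arbitrarily small neighborhoods whose intersection with the interior is connected.

\begin{result}[{Rainer \cite[Theorem 1.14]{Rai19}}]\label{res:Rainer}
Simple fat closed subanalytic sets are admissible.
\end{result}

Fat closed convex sets \cite{Kri97}, sets with H\"older boundary \cite{Rai19}, and certain fat o-minimal sets \cite{Rai21} are admissible as well. Without fatness or simplicity this breaks down in the most basic examples. Two sectors with a common vertex need not be admissible \cite[Example 10.5]{Rai19}, and three concurrent lines in the plane are not \cite{BKW}. By a theorem of Joris \cite{Jor82}, the function $y^{1/3}$ is arc-smooth on the cusp $\{y^2=x^3\}$.

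So the problem on a general singular set is to find out what $\cA^\infty(X)$ is; cf.\ \cite[Remark 1.7]{Rai19}. To our knowledge, the published answers in positive codimension concern special classes, such as monomial curves, orbit spaces, and cleanly intersecting submanifolds; see \cite{BKW}. The difficulty lies in the test curves. They can be flat, they can meet the singular locus in a Cantor set, and in general they do not lift to a resolution of singularities.

\subsection{Analytic plots}

An \emph{analytic plot} in $X$ is an analytic map from an analytic manifold to $\R^d$ with image in $X$. An \emph{analytic arc} in $X$ is a germ of a plot at $0\in\R$. An \emph{analytic surface} in $X$ is a germ of a plot at $0\in\R^2$; it need not be immersed or injective. A \emph{uniformization} of $X$ is a proper analytic plot $\vh:\tX\to X$ which is onto. Every closed subanalytic set has one \cite[Theorem 0.1]{BM88}.

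\subsection{Main results}

In this subsection $X\subseteq\R^d$ is an arbitrary closed semianalytic set and $\vh:\tX\to X$ is any uniformization.

\subsubsection*{The smooth case}

\begin{theorem}\label{main:1}
For a function $f:X\to\R$ the following are equivalent.
\begin{enumerate}
\item $f$ is arc-smooth.
\item $f\circ p$ is smooth for every analytic plot $p$ in $X$.
\item $f\circ\vh$ is smooth, and $f\circ p$ is smooth for every analytic surface $p$ in $X$.
\item $f\circ\vh$ is smooth, and for every analytic surface $p$ in $X$ and all integers $k,q\ge1$,
\begin{equation}\label{eq:test}
\sum_{j=0}^k(-1)^j\binom kj f\big(p(u,ju^q)\big)=O(u^{kq})\quad\text{as }u\downarrow0.
\end{equation}
\end{enumerate}
\end{theorem}

Thus the smooth structure of $X$ is generated by its analytic maps. Each condition \eqref{eq:test} amounts to finitely many linear equations for the derivatives of $f\circ\vh$. This leads to the following identification of $\cA^\infty(X)$. A \emph{fiber functional} is a linear form on $\cC^\infty(\tX)$ which involves finitely many derivatives at finitely many points of one fiber of $\vh$.

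\begin{theorem}\label{main:2}
The algebra $\vh^*\cA^\infty(X)$ is the common kernel of countably many fiber functionals. In particular it is closed in $\cC^\infty(\tX)$, so that $\cA^\infty(X)$ is a nuclear Fr\'echet algebra. In Theorem \ref{main:1}(3), a countable set of surfaces, independent of $f$, suffices.
\end{theorem}

Hence a function which is smooth on $\tX$, and which agrees to infinite order along each fiber with some arc-smooth function, is itself arc-smooth. This is the analogue for $\cA^\infty(X)$ of the composite function theorem of Bierstone and Milman \cite{BM82} for $\cC^\infty(X)$.

Although only $\cC^\infty$-curves enter their definition, arc-smooth functions also respect curves of finite differentiability.

\begin{theorem}\label{main:3}
For each compact $K\subseteq X$ and each $m$ there is $n$ such that $f\circ c$ is of class $\cC^m$ for all $f\in\cA^\infty(X)$ and all $\cC^n$-curves $c$ in $K$.
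\end{theorem}

\subsubsection*{The real analytic and the ultradifferentiable case}

\begin{theorem}\label{main:4}
\begin{enumerate}
\item A function $f:X\to\R$ belongs to $\cA^\omega(X)$ if and only if $f\circ p$ is analytic for every analytic surface $p$ in $X$.
\item $\cA^\infty_M(X)=\cA^\infty(X)$ for every non-quasianalytic log-convex sequence $M$.
\end{enumerate}
\end{theorem}

In (1) no regularity of $f$ is assumed in advance. Statement (1) was known for open sets and Lipschitz sets \cite{Rai23,Rai25}, and (2) for open sets and H\"older sets \cite{Rai19}.

\subsection{Sharpness of the results}

Surfaces cannot be replaced by arcs in Theorem \ref{main:1}(3); see Example \ref{ex:arcs}. Nor can semianalytic sets be replaced by subanalytic ones.

\begin{theorem}\label{main:5}
There are a compact subanalytic set $X\subseteq\R^4$ and a function $f:X\to\R$ which is analytic on every analytic plot in $X$, but is not arc-smooth.
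\end{theorem}

We do not obtain a geometric criterion for admissibility. Our results reduce that question to the analytic surfaces in $X$, and finding those is a problem of analytic geometry.

\subsection{Applications}

We carry out the computation in three situations. Corollary \ref{cor:union} describes $\cA^\infty(X)$ for all fat closed semianalytic sets, simple or not, and for arbitrary locally finite unions of closed analytic submanifolds. Corollary \ref{cor:Joris} shows that continuous weakly holomorphic functions on complex analytic sets are arc-smooth; the case of the cusp is Joris's theorem. Corollary \ref{cor:cone} shows that on the cone over a nonsingular projective variety without rational curves, the arc-smooth functions are exactly those which are smooth in polar coordinates.

\subsection{Structure of the paper}

In Section \ref{sec:arcs} we show that estimates for $f$ on a compact subanalytic set of configurations can be checked along analytic arcs. We apply this to the configurations sampled from polynomial curves that almost lie in $X$. An arc of such configurations is an approximate analytic surface, and in Section \ref{sec:approx} we correct it to an exact one.

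That section follows classical lines: Greenberg's induction \cite{Gre66}, Artin's use of Weierstrass division \cite{Art68}, and Tougeron's implicit function theorem \cite{Tou72}; compare the strong approximation theorem of \cite{PP75}. What we need in addition is to preserve inequalities, and to have a bound independent of the ramification.

Theorems \ref{main:1}--\ref{main:4} are proved in Section \ref{sec:proofs}, and the applications are in Section \ref{sec:appl}. Section \ref{sec:examples} contains the proof of Theorem \ref{main:5}, which is built on a series of Gabrielov \cite{Gab71}.

\section{Estimates along analytic arcs}\label{sec:arcs}

\subsection{Subanalytic sets}

Manifolds are second countable and of constant dimension. We refer to \cite{BM88} for semianalytic and subanalytic sets. Besides uniformization and the usual stability properties, we use the following facts.
\begin{itemize}
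\item[(S1)] Let $h$ be analytic on a manifold $W$ and not identically zero on any component. Then there is a proper surjective analytic map of manifolds $W'\to W$ after which $h$ is locally a monomial times a unit.
\item[(S2)] ({\L}ojasiewicz's inequality.) Let $\psi\ge0$ be a continuous subanalytic function on a compact subanalytic set in $\R^n$, with zero set $Z\neq\emptyset$. Then $\dist(\cdot,Z)^\lambda\le C\psi$ for some integer $\lambda\ge1$ and some $C$.
\item[(S3)] (Curve selection.) If $S$ is subanalytic and $x\in\overline S$, then there is an analytic arc $\alpha$ with $\alpha(0)=x$ and $\alpha(u)\in S$ for small $u>0$.
\item[(S4)] A closed semianalytic set is locally of the form $\bigcup_i\bigcap_j\{g_{ij}\ge0\}$, with finitely many analytic functions $g_{ij}$.
\end{itemize}

\begin{lemma}\label{lem:select}
Let $W$ be an analytic manifold, and let $S\subseteq\R\times W$ be a relatively compact subanalytic set which meets $\{u\}\times W$ for all small $u>0$. Then there are an even integer $e>0$ and an analytic arc $\zeta$ in $W$ with $(u^e,\zeta(u))\in S$ for all small $u\ne0$.
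\end{lemma}

\begin{proof}
Apply (S3) to $S\cap\{u>0\}$ at a point of its closure with $u=0$. After an increasing analytic change of the parameter $\tau$, the first component of the arc is a power of $\tau$. Put $\tau=u^2$.
\end{proof}

\subsection{A valuative criterion for smooth functions}

The next lemma is a smooth variant of the valuative criterion for integral dependence \cite{LT08}.

\begin{lemma}\label{lem:val}
Let $S$ be a compact subanalytic subset of an analytic manifold $W$. Let $\delta$ be an analytic function on $W$ which is non-negative on $S$, let $\Gamma\in\cC^\infty(W)$, and let $k\ge1$. Suppose that
\[
\Gamma(\alpha(u))=O(u^{kq})\quad\text{as }u\downarrow0
\]
whenever $q\ge1$ and $\alpha$ is an analytic arc in $S$ with $\delta(\alpha(u))=u^q$. Then $|\Gamma|\le C\delta^k$ on $S\cap\{\delta>0\}$, for some $C$.
\end{lemma}

\begin{proof}
Uniformize $S$, discard the components on which $\delta$ vanishes identically, and apply (S1). We obtain a compact manifold $W'$ and an analytic map $\pi:W'\to S$ whose image contains $S\cap\{\delta>0\}$, such that in suitable local coordinates $\delta\circ\pi$ is a unit times a monomial $y^\beta$.

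Let $\beta_i>0$. Consider a line parallel to the $y_i$-axis on which the other coordinates are non-zero. Up to reparametrization, its image is an arc as in the hypothesis, with $q=\beta_i$. Hence $\partial_i^j(\Gamma\circ\pi)=0$ for $j<k\beta_i$ on a dense subset of $\{y_i=0\}$, and so on all of this hyperplane. By Taylor's formula, applied to one variable after the other, $\Gamma\circ\pi$ is $y^{k\beta}$ times a smooth function. Now use the compactness of $W'$.
\end{proof}

\subsection{H\"older continuity and finite differences}

\begin{lemma}\label{lem:Hoelder}
Let $\vh:\tX\to X$ be a uniformization and let $K\subseteq X$ be compact. There is $\theta\in(0,1]$ such that every $f:X\to\R$ with $f\circ\vh$ smooth is $\theta$-H\"older on $K$.
\end{lemma}

\begin{proof}
We may assume that $K$ is the intersection of $X$ with a closed ball, and that $\tX$ is a closed analytic submanifold of some $\R^n$ \cite{Gra58}. On the compact subanalytic set $\vh^{-1}(K)^2$, let $Z$ be the zero set of $|\vh(y)-\vh(y')|$. The function $f(\vh(y))-f(\vh(y'))$ is Lipschitz on this set and vanishes on $Z$. By (S2),
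\[
|f(\vh(y))-f(\vh(y'))|\le C\dist((y,y'),Z)\le C'|\vh(y)-\vh(y')|^{1/\lambda},
\]
where $\lambda$ does not depend on $f$.
\end{proof}

Put $\Delta_h^kg(t):=\sum_{j=0}^k(-1)^{k-j}\binom kj g(t+jh)$. The following classical fact goes back to Marchaud; see \cite[Chapter 6, \S3]{DL93}.

\begin{result}\label{res:Marchaud}
Let $g$ be continuous on a compact interval, and let $m<\alpha\le k$. If $\Delta^k_hg=O(h^\alpha)$ uniformly as $h\downarrow0$, then $g$ is of class $\cC^m$.
\end{result}

\section{A uniform approximation theorem}\label{sec:approx}

In this section $X\subseteq\R^d$ is closed and semianalytic. We write $\R\{u\}$ and $\R\{u,s\}$ for the rings of convergent power series, and $D$ for the closed unit disk in $\C$.

\subsection{Families of polynomial curves}

\begin{definition}
A \emph{family of weight $q\ge1$} is a polynomial in $s$,
\[
\gamma(u,s)=\sum_j\gamma_j(u)s^j,\qquad \gamma_j\in u^{qj}\,\R\{u\}^d.
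\]
It is \emph{based} at the point $\gamma_0(0)$. It is \emph{$N$-close} to $X$ if
\[
\max_{-1\le s\le1}\dist(\gamma(u,s),X)=O(u^{qN})\quad\text{as }u\downarrow0.
\]
It is \emph{$L$-approximable} if there are an integer $e\ge1$ and an analytic surface $p$ in $X$ such that $p(u,s)-\gamma(u^e,s)$ is divisible by $u^{eqL}$.
\end{definition}

\begin{theorem}\label{thm:approx}
For each compact $K\subseteq X$ and each integer $L\ge1$ there is an integer $N$ such that every family which is based in $K$ and $N$-close to $X$ is $L$-approximable.
\end{theorem}

It is essential that $N$ does not depend on the weight $q$. In the application, $q$ comes from a resolution of singularities that is chosen after $N$.

Let $\gamma$ be a family of weight $q$, and let $g$ be analytic near its base point. Since $\gamma(0,\cdot)$ is constant, $g\circ\gamma$ is holomorphic near $\{0\}\times\C$. It is a power series in $u$ and $u^qs$, so that
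\begin{equation}\label{eq:degree}
g\circ\gamma=\sum_{i\ge0}u^iw_i(s),\qquad w_i\in\R[s],\quad\deg w_i\le i/q.
\end{equation}
Put $v_\gamma(g):=\inf\{i/q:w_i\ne0\}\in[0,\infty]$. Then
\[
v_\gamma(gh)=v_\gamma(g)+v_\gamma(h),\qquad v_\gamma(g+h)\ge\min\{v_\gamma(g),v_\gamma(h)\}.
\]

\begin{lemma}\label{lem:div}
Let $A,B\in\R\{u,s\}$ with $B\ne0$. Suppose that $|A(u,s)|\le C|B(u,s)|$ for all small real $u$ and all small complex $s$. Then $B$ divides $A$.
\end{lemma}

\begin{proof}
Any power of $u$ which divides $B$ also divides $A$. After cancelling the largest such power and a unit, we may assume that $B$ is a Weierstrass polynomial in $s$. Divide $A=QB+R$ with $\deg_sR<\deg_sB$. For small real $u\neq0$, the quotient $R(u,\cdot)/B(u,\cdot)$ is bounded near all roots of $B(u,\cdot)$. Hence $R(u,\cdot)=0$, and so $R=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}

Fix $L$. By compactness, it suffices to treat base points near a given $a\in X$. Let $\cO$ be the ring of analytic germs at $a$. For an ideal $\fa=(h_1,\dots,h_n)$ of $\cO$ consider the following assertion.
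\begin{itemize}
\item[$(*)_\fa$] There are an integer $N\ge1$ and a neighborhood $\Omega$ of $a$ such that a family $\gamma$ is $L$-approximable whenever it is based in $\Omega$, is $N$-close to $X$, and satisfies $v_\gamma(h_i)\ge N$ for all $i$.
\end{itemize}
Since we may shrink $\Omega$, the choice of generators is irrelevant. We want $(*)_{(0)}$. As $\cO$ is Noetherian, it is enough to prove $(*)_\fa$ under the assumption that the assertion holds for all strictly larger ideals.

If $\fa=\cO$, the assertion is vacuous, because $v_\gamma(1)=0$. If $\fa$ is proper but not prime, choose $g,h\notin\fa$ with $gh\in\fa$. For base points near $a$, the hypothesis gives $v_\gamma(g)+v_\gamma(h)\ge N$, so one of the two summands is at least $N/2$. Thus $(*)_\fa$ follows from the assertions for $\fa+(g)$ and $\fa+(h)$. It remains to treat a prime ideal $\fa=\fp$.

\subsubsection*{Step 1. The choice of $N$}
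Let $r$ be the height of $\fp$. By the Jacobian criterion for convergent power series (see \cite[Chapter II]{Tou72}), after permuting the coordinates there are $G=(G_1,\dots,G_r)\in\fp^r$ and $E\in\cO\setminus\fp$ such that
\begin{equation}\label{eq:Jac}
J:=(\partial_jG_i)_{1\le i,j\le r}\ \text{ has }\ \det J\notin\fp,\qquad E\,\fp\subseteq(G_1,\dots,G_r).
\end{equation}
If $\fp=(0)$, then $G$ is empty and $\det J=E=1$. Write $X=\bigcup_i\bigcap_j\{g_{ij}\ge0\}$ near $a$, by (S4), and put
\[
H:=E\cdot\det J\cdot\prod_{g_{ij}\notin\fp}g_{ij},\qquad
\kappa:=\min_i\sum_{j\,:\,g_{ij}\notin\fp}\max\{-g_{ij},0\}.
\]
Then $H\notin\fp$. Choose a small closed ball $B\subseteq\C^d$ centered at $a$. We require that all these functions are holomorphic near $B$, that the description of $X$ is valid in $B\cap\R^d$, and that the relations $Eg_{ij}\in(G_1,\dots,G_r)$ for $g_{ij}\in\fp$ hold on $B$. The function $\kappa$ on $B\cap\R^d$ has three evident properties.
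\begin{itemize}
\item[(K1)] $\kappa$ is Lipschitz and vanishes on $X\cap B$.
\item[(K2)] If $\kappa(x)=0$ and $g_{ij}(x)=0$ for all $g_{ij}\in\fp$, then $x\in X$.
\item[(K3)] If $|g_{ij}(x')-g_{ij}(x)|\le\frac12|g_{ij}(x)|$ for all $g_{ij}\notin\fp$, then $\kappa(x')\le2\kappa(x)$.
\end{itemize}

Let $N_1$ be the integer provided by $(*)_{\fp+(H)}$, and put $m:=2N_1+L+1$. Let $\cP$ be the compact semialgebraic set of polynomial maps $\rho\in\R[s]^d$ of degree less than $m$ with $\rho(D)\subseteq B$. On $\cP\times[0,1]$ define
\[
\psi(\rho,\eta):=\max_{s\in D}\,\max\big\{|G(\rho(s))|-\eta^L|H(\rho(s))|^2,\,0\big\}+\max_{-1\le s\le1}\kappa(\rho(s)).
\]
This function is continuous and subanalytic. Its zero set $Z$ contains $(a,0)$, where $a$ is viewed as a constant polynomial. By (S2) there is an integer $\lambda\ge1$ with
\begin{equation}\label{eq:Loj}
\dist(\cdot,Z)^\lambda\le C\psi.
\end{equation}
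We set $N:=\lambda m$. No family has entered this choice.

Let $\Omega$ be a sufficiently small neighborhood of $a$, and let $\gamma$ be a family of weight $q$ as in $(*)_\fp$. Write $\delta:=u^q$. If $v_\gamma(H)\ge N_1$, we are done by $(*)_{\fp+(H)}$. So we assume that
\begin{equation}\label{eq:Hlarge}
v_\gamma(H)<N_1.
\end{equation}
From now on, the constants in the estimates may depend on $\gamma$.

\subsubsection*{Step 2. Reduction to degree less than $m$}
By \eqref{eq:degree} and \eqref{eq:Hlarge}, we have $H\circ\gamma=u^\ell(w_\ell(s)+O(u))$, where $\ell<qN_1$ and $w_\ell$ is a non-zero polynomial of degree less than $N_1$. Apply the Weierstrass preparation theorem at each root of $w_\ell$ and multiply the resulting polynomials. We get
\[
H\circ\gamma=u^\ell\,w\,T,
\]
where $w\in\R\{u\}[s]$ is monic of degree less than $N_1$, and $T$ is holomorphic without zeros near $\{0\}\times D$.

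Write $\gamma=\gamma'+\delta^m\gamma''$, where $\gamma'$ collects the terms of degree less than $m$ in $s$. Then $\gamma''\in\R\{u\}[s]^d$, because $\gamma$ has weight $q$. Euclidean division gives $\gamma''=w^2Q+R$ with $\deg_sR<2N_1$. Put $\rho:=\gamma'+\delta^mR$. For small $u$ we have $\rho(u,\cdot)\in\cP$, and
\begin{equation}\label{eq:rho}
\gamma-\rho=\delta^mw^2Q=\delta^{L+1}(H\circ\gamma)^2\cdot\big(u^{2qN_1-2\ell}\,T^{-2}Q\big).
\end{equation}
The last factor is holomorphic near $\{0\}\times D$.

Let $u>0$ be small and $s\in D$. If $g$ is $H$ or one of its factors, then $|H|\le C|g|$ on $B$, and so \eqref{eq:rho} gives
\begin{equation}\label{eq:relative}
|g\circ\rho-g\circ\gamma|\le\tfrac12|g\circ\gamma|.
\end{equation}
Since $v_\gamma(G_i)\ge N$, we obtain from \eqref{eq:rho} and \eqref{eq:relative} that
\[
|G\circ\rho|\le C\delta^N+C\delta^{L+1}|H\circ\gamma|^2\le C\delta^N+\delta^L|H\circ\rho|^2.
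\]
For $-1\le s\le1$, the estimate \eqref{eq:relative}, (K3), (K1), and the $N$-closeness of $\gamma$ give $\kappa\circ\rho\le2\,\kappa\circ\gamma\le C\delta^N$. Altogether,
\begin{equation}\label{eq:defect}
\psi(\rho(u,\cdot),\delta)=O(\delta^N)\quad\text{as }u\downarrow0.
\end{equation}

\subsubsection*{Step 3. Moving into $Z$}
By \eqref{eq:Loj} and \eqref{eq:defect}, the distance from $(\rho(u,\cdot),\delta)$ to $Z$ is at most $C\delta^m$. Apply Lemma \ref{lem:select} to the set of pairs $(u,\zeta)$, where $u>0$ is small and $\zeta\in Z$ lies within $C\delta^m$ of $(\rho(u,\cdot),\delta)$. It provides an even integer $e$. We replace $u$ by $u^e$ and $q$ by $eq$, and keep our notation. Then we have an analytic arc $(\sigma(u,\cdot),\eta(u))$ which lies in $Z$ for all small real $u$, and
\begin{equation}\label{eq:sigma}
\sigma\equiv\rho\equiv\gamma\mod\delta^m,\qquad \eta\equiv\delta\mod\delta^m.
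\end{equation}
In particular $0\le\eta\le2\delta$. By \eqref{eq:Hlarge} and \eqref{eq:sigma}, $H\circ\sigma\ne0$ in $\R\{u,s\}$. The definition of $Z$ gives
\begin{equation}\label{eq:kappa}
\kappa(\sigma(u,s))=0\quad\text{for small real }u,s,
\end{equation}
and $|G\circ\sigma|\le2^L\delta^L|H\circ\sigma|^2$ for small real $u$ and all $s\in D$. By Lemma \ref{lem:div},
\begin{equation}\label{eq:beta}
G\circ\sigma=\delta^L(H\circ\sigma)^2\,\beta\quad\text{for some }\beta\in\R\{u,s\}^r.
\end{equation}

\subsubsection*{Step 4. Solving the equations}
Let $A:=(H/\det J)\operatorname{adj}J$, so that $JA$ is $H$ times the identity matrix. For $z\in\R^r$ put
\[
P(u,s,z):=\sigma+\delta^L\,(H\circ\sigma)\,\big((A\circ\sigma)z,\,0\big)\in\R^r\times\R^{d-r}.
\]
Taylor's formula and \eqref{eq:beta} give
\[
G\circ P=\delta^L(H\circ\sigma)^2\big(\beta+z+\delta^L\,\Theta(u,s,z)\big),
\]
where $\Theta$ is analytic near $\{(0,0)\}\times\R^r$. Since $\delta$ vanishes at $u=0$, the implicit function theorem yields an analytic germ $z(u,s)$ with $\beta+z+\delta^L\Theta=0$. Put $p(u,s):=P(u,s,z(u,s))$. (If $r=0$, then $p=\sigma$.) We have $G\circ p=0$, and $p\equiv\gamma$ modulo $\delta^L$ by \eqref{eq:sigma}.

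It remains to see that $p$ takes its values in $X$. The difference $p-\sigma$ is divisible by $\delta^L\,(H\circ\sigma)$. So for each factor $g$ of $H$ we have
\[
|g\circ p-g\circ\sigma|\le\tfrac12|g\circ\sigma|\quad\text{near the origin.}
\]
For $g=E$ this shows that $E\circ p\ne0$. As $\R\{u,s\}$ is an integral domain, \eqref{eq:Jac} implies that $g_{ij}\circ p=0$ for all $g_{ij}\in\fp$. For the remaining $g_{ij}$, the same inequality together with (K3) and \eqref{eq:kappa} shows that $\kappa\circ p=0$. By (K2), $p$ is an analytic surface in $X$. This proves $(*)_\fp$ and the theorem. \qed

\section{Arc-smooth functions on semianalytic sets}\label{sec:proofs}

Let $X\subseteq\R^d$ be closed semianalytic, with uniformization $\vh:\tX\to X$.

\subsection{Finite differences along curves}

\begin{proposition}\label{prop:diff}
Let $K\subseteq X$ be compact and $k\ge1$. There is an integer $N$ such that, for each $f$ satisfying Theorem \ref{main:1}(4), there is a constant $C$ with the following property. If $c:[-1,1]\to K$ is of class $\cC^{N+1}$ and $|c^{(j)}|\le1$ for $1\le j\le N+1$, then
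\[
|\Delta_h^k(f\circ c)(t)|\le Ch^{k/2}\quad\text{for }|t|\le\tfrac12\text{ and }0<h\le(2k)^{-2}.
\]
\end{proposition}

\begin{proof}
We may assume that $K$ is subanalytic. Let $\theta$ be the exponent from Lemma \ref{lem:Hoelder} for a compact neighborhood of $K$ in $X$. Choose an integer $L\ge k/\theta$, and let $N\ge L$ be as in Theorem \ref{thm:approx}.

Let $S$ be the set of tuples $(y_0,\dots,y_k,\gamma,\delta)$, where $y_j\in\tX$, $\gamma(s)=\sum_{i=0}^N\gamma_is^i\in\R[s]^d$, and $0\le\delta\le1/(2k)$, such that
\begin{gather*}
\gamma_0\in K,\qquad|\gamma_i|\le\delta^i\quad(1\le i\le N),\\
\dist(\gamma(s),X)\le\delta^N\quad(-1\le s\le1),\qquad
|\vh(y_j)-\gamma(j\delta)|\le\delta^N\quad(0\le j\le k).
\end{gather*}
This set is subanalytic, and it is compact because $\vh$ is proper. The function
\[
\Gamma(y_0,\dots,y_k,\gamma,\delta):=\sum_{j=0}^k(-1)^j\binom kj f(\vh(y_j))
\]
is smooth on the ambient manifold.

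We verify the hypothesis of Lemma \ref{lem:val}. Let $\alpha$ be an analytic arc in $S$ along which $\delta=u^q$. Its component $\gamma$ is a family of weight $q$, based in $K$ and $N$-close to $X$. By Theorem \ref{thm:approx} there are $e\ge1$ and an analytic surface $p$ in $X$ with $p(u,s)=\gamma(u^e,s)+O(u^{eqL})$. Hence
\[
\vh(y_j(u^e))=p(u,ju^{eq})+O(u^{eqL}).
\]
By the H\"older continuity of $f$, and by \eqref{eq:test} with $eq$ in place of $q$,
\[
\Gamma(\alpha(u^e))=\sum_{j=0}^k(-1)^j\binom kj f\big(p(u,ju^{eq})\big)+O(u^{eqL\theta})=O(u^{eqk})\quad\text{as }u\downarrow0.
\]
So Lemma \ref{lem:val} applies, and $|\Gamma|\le C\delta^k$ on $S\cap\{\delta>0\}$.

Now let $c$, $t$, and $h$ be as in the statement, and put $\delta:=h^{1/2}$. Let $\gamma$ be the Taylor polynomial of order $N$ at $s=0$ of $s\mapsto c(t+\delta s)$. Then $|\gamma(s)-c(t+\delta s)|\le\delta^{N+1}$ for $|s|\le1$. Choose $y_j\in\tX$ with $\vh(y_j)=c(t+j\delta^2)$. The tuple $(y_0,\dots,y_k,\gamma,\delta)$ lies in $S$, and $\Gamma$ takes the value $\pm\Delta^k_h(f\circ c)(t)$ there.
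\end{proof}

\subsection{Proof of Theorems \ref{main:1} and \ref{main:3}}

The implication (1) $\Rightarrow$ (2) follows from Result \ref{res:Boman}, and (2) $\Rightarrow$ (3) is trivial. If $f\circ p$ is smooth, then its $k$th differences in the second variable, with step $u^q$, are $O(u^{kq})$. This gives (3) $\Rightarrow$ (4).

Let $f$ satisfy (4). It is continuous by Lemma \ref{lem:Hoelder}. Given $K$ and $m$, let $N$ be the integer of Proposition \ref{prop:diff} for $k=2m+1$, and let $c$ be a $\cC^{N+1}$-curve in $K$. For each $t_0$, the curve $t\mapsto c(t_0+\epsilon t)$ satisfies the bounds in the proposition if $\epsilon>0$ is small. By Result \ref{res:Marchaud}, $f\circ c$ is of class $\cC^m$ near $t_0$.

A smooth curve in $X$ lies locally in a compact set, and $m$ is arbitrary. So (4) $\Rightarrow$ (1). Since $N$ does not depend on $f$, Theorem \ref{main:3} holds with $n=N+1$. \qed

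\subsection{Proof of Theorem \ref{main:2}}

A function $g\in\cC^\infty(\tX)$ has the form $f\circ\vh$ if and only if it is annihilated by the fiber functionals
\begin{equation}\label{eq:funct1}
g\mapsto g(y)-g(y'),\qquad\text{where }\vh(y)=\vh(y').
\end{equation}
Let $p,k,q$ be as in \eqref{eq:test}. Since $\vh$ is proper and onto, Lemma \ref{lem:select} gives $e\ge1$ and analytic arcs $y_0,\dots,y_k$ in $\tX$ with $\vh(y_j(u))=p(u^e,ju^{eq})$. All points $y_j(0)$ lie in the fiber over $p(0)$. For $g=f\circ\vh$, the estimate \eqref{eq:test} holds if and only if $g$ is annihilated by the fiber functionals
\begin{equation}\label{eq:funct2}
g\mapsto\frac{d^i}{du^i}\Big|_{u=0}\ \sum_{j=0}^k(-1)^j\binom kj g(y_j(u)),\qquad0\le i<ekq.
\end{equation}
By Theorem \ref{main:1}, $\vh^*\cA^\infty(X)$ is the common kernel of all functionals \eqref{eq:funct1} and \eqref{eq:funct2}. They are continuous, so the common kernel is a closed subspace of the nuclear Fr\'echet space $\cC^\infty(\tX)$.

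The space $\cC^\infty(\tX)$ is separable and metrizable, so all its subsets are Lindel\"of. Hence countably many of the functionals have the same common kernel. They involve countably many surfaces $p_n$. If $f\circ\vh$ and all $f\circ p_n$ are smooth, then $f\circ\vh$ is annihilated by the selected functionals, and so $f$ is arc-smooth. \qed

\subsection{Proof of Theorem \ref{main:4}}

(1) Every analytic arc is locally a reparametrization of an analytic curve defined on all of $\R$. So if $f\in\cA^\omega(X)$, then $f$ is analytic on each analytic surface, by Results \ref{res:Boman} and \ref{res:BS}(1).

Conversely, let $f$ be analytic on all analytic surfaces in $X$. Then it is analytic on all analytic arcs, since they are degenerate surfaces. By Result \ref{res:BS}(2) it is analytic on all analytic plots. By Theorem \ref{main:1} it is arc-smooth.

(2) Let $f\in\cA^\infty_M(X)$ and let $p$ be an analytic plot in $X$. Since $M$ is log-convex, $p$ maps $\cC^M$-curves to $\cC^M$-curves. Hence $f\circ p$ is smooth by Result \ref{res:Boman}, and $f\in\cA^\infty(X)$ by Theorem \ref{main:1}. The other inclusion is trivial. \qed

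\section{Applications}\label{sec:appl}

\subsection{Fat sets and unions of manifolds}

\begin{corollary}\label{cor:union}
Let the closed semianalytic set $X$ be a locally finite union of admissible closed subanalytic sets $X_i$. Then $f:X\to\R$ is arc-smooth if and only if $f|_{X_i}\in\cC^\infty(X_i)$ for all $i$ and $f$ is smooth on every analytic arc in $X$.
\end{corollary}

\begin{proof}
The conditions are clearly necessary. Suppose that they hold, say $f=F_i$ on $X_i$ with $F_i\in\cC^\infty(\R^d)$. Let $p:U\to X$ be an analytic plot, with $U\subseteq\R^n$ open. The function $h:=f\circ p$ is continuous, and it is smooth along lines.

The sets $p^{-1}(X_i)$ form a locally finite closed subanalytic cover of $U$. So each $x\in U$ is an endpoint of a non-trivial segment, parallel to the $j$th axis, which lies in one of them. Therefore $\partial_j^kh(x)=\partial_j^k(F_i\circ p)(x)$ for some $i$ with $p(x)\in X_i$. It follows that all pure derivatives $\partial_j^kh$ are locally bounded, and they agree with the distributional derivatives. Thus $\sum_j\partial_j^{2k}h\in L^\infty_{\mathrm{loc}}(U)$ for all $k$, and $h$ is smooth by elliptic regularity. Apply Theorem \ref{main:1}.
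\end{proof}

The corollary applies to locally finite unions of closed analytic submanifolds, with no condition on their intersections. It also applies to every fat closed semianalytic set $X$. Indeed, take a subanalytic triangulation of $X$ \cite{Har76}. Then $X$ is the union of the images $X_i$ of the closed $d$-simplices. By invariance of domain, each $X_i$ is fat and simple, so it is admissible by Result \ref{res:Rainer}.

\subsection{Joris's theorem on complex analytic sets}

\begin{corollary}\label{cor:Joris}
Let $X\subseteq\C^n$ be a closed complex analytic set. If $f:X\to\C$ is continuous and holomorphic on the regular part of $X$, then its real and imaginary parts are arc-smooth.
\end{corollary}

\begin{proof}
The graph of such a function is complex analytic \cite[Chapter 4]{Whi72}. A real analytic germ $p:(\R^m,0)\to X$ extends to a holomorphic germ on $(\C^m,0)$. The extension takes its values in $X$, since the holomorphic equations of $X$ vanish on the image of $\R^m$. So $f\circ p$ extends to a continuous function on a complex manifold with complex analytic graph, and such a function is holomorphic. Apply Theorem \ref{main:1}.
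\end{proof}

Take $X=\{(t^2,t^3):t\in\C\}$ and $f(t^2,t^3)=t$. We recover the fact that a function $g:\R\to\C$ is smooth if $g^2$ and $g^3$ are \cite{Jor82,JP87}.

\subsection{Cones without rational curves}

We recall the elimination of indeterminacies on a surface.

\begin{lemma}\label{lem:indet}
Suppose that $h_1,\dots,h_n\in\R\{u,s\}$ have no common factor and vanish at $0$. After finitely many point blow-ups over $0\in\C^2$, the map $[h_1:\dots:h_n]$ to $\PP^{n-1}(\C)$ becomes holomorphic. It is non-constant on at least one of the exceptional curves, each of which is a copy of $\PP^1(\C)$.
\end{lemma}

\begin{proof}
The first assertion is classical. The $h_i$ have no common factor in $\C\{u,s\}$ either, as one sees by complex conjugation. If the map were constant on the exceptional set, which is connected, then for some $i$ all quotients $h_j/h_i$ would be bounded near $0\in\C^2$, and hence holomorphic. Then $h_i$ would be a common factor.
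\end{proof}

\begin{corollary}\label{cor:cone}
Let $V\subseteq\PP^{d-1}$ be a nonsingular irreducible real projective variety with real points, such that every holomorphic map $\PP^1(\C)\to V(\C)$ is constant. Let $X\subseteq\R^d$ be the cone over $V(\R)$, and put $\Sigma:=X\cap S^{d-1}$. Then
\[
\cA^\infty(X)=\{f:X\to\R:\ (t,v)\mapsto f(tv)\text{ is smooth on }\R\times\Sigma\}.
\]
\end{corollary}

\begin{proof}
The map $\vh(t,v):=tv$ is a uniformization of $X$. By Theorem \ref{main:1} it suffices to show that each analytic surface $p\ne0$ in $X$ factors analytically through $\vh$. Write $p=h\,p'$, where $h\in\R\{u,s\}$ and the components of $p'$ have no common factor. Then $p'$ satisfies the homogeneous equations of $V$. By Lemma \ref{lem:indet} and the hypothesis on $V$, we have $p'(0)\ne0$. So $p=\vh\big(h|p'|,\,p'/|p'|\big)$.
\end{proof}

The cone $\{x^3+y^3=z^3\}\subseteq\R^3$ is an example. On it, every odd function which is homogeneous of degree one and smooth away from the vertex is arc-smooth. Among these functions, only the linear ones belong to $\cC^\infty(X)$.

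\section{Examples and counterexamples}\label{sec:examples}

\subsection{Arcs do not suffice}

\begin{example}\label{ex:arcs}
Let $X=\R^2$, with the uniformization $\R\times S^1\ni(t,v)\mapsto tv$. The function $x^3/(x^2+y^2)$, extended by $0$, is analytic on the uniformization and on every analytic arc. It is not differentiable at the origin, so it is not arc-smooth, by Result \ref{res:Boman}.
\end{example}

\subsection{Proof of Theorem \ref{main:5}}

Put $e_k(w):=\sum_{j\le k}w^j/j!$ and
\[
\Phi(\rho,w):=\sum_{k\ge0}k!\,\rho^k\big(e^w-e_k(w)\big).
\]
Since $k!\,|e^w-e_k(w)|\le|w|^{k+1}e^{|w|}$, the function $\Phi$ is holomorphic on $\{|\rho w|<1\}\subseteq\C^2$. This is a form of the example in \cite{Gab71}.

Write $\rho:=x^2+y^2$. Let $X$ be the set of all $(x,y,z_1,z_2)\in\R^4$ with $\rho\le\frac12$ and $|z_2|\le2$ for which there is $w\in[0,1]$ such that
\begin{equation}\label{eq:X}
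x^2=\rho w,\qquad z_1+z_2e^w=\Phi(\rho,w).
\end{equation}
It is the projection of a compact semianalytic set, so it is compact and subanalytic. Define $f:=x^4/(x^2+y^2)=\rho w^2$ on $X$, with $f=0$ where $\rho=0$.

\subsubsection*{The function $f$ is not arc-smooth}
By Borel's lemma there is $B\in\cC^\infty(\R)$ with Taylor series $\sum_kk!\,\rho^k$ at $0$. For every $n$, Taylor's formula in $\rho$ gives
\[
\Psi(\rho,w):=\Phi(\rho,w)-B(\rho)e^w=-\sum_{k<n}k!\,\rho^ke_k(w)+\rho^n\Psi_n(\rho,w),
\]
with $\Psi_n$ smooth near $[0,\frac12]\times[0,1]$. Substitute $\rho=x^2+y^2$ and $w=x^2/\rho$. Each $\rho^ke_k(w)$ becomes a polynomial in $x,y$. The derivatives of order $j$ of the last term are $O(|(x,y)|^{2n-j})$, so this term extends to a $\cC^{2n-1}$-function at the origin.

Since $n$ is arbitrary, $z_1(x,y):=\Psi(\rho,x^2/\rho)$ extends smoothly to the origin. Together with $z_2(x,y):=B(\rho)$, it defines a smooth map $(x,y)\mapsto(x,y,z_1,z_2)$ from a small disk into $X$. The pullback of $f$ is $x^4/(x^2+y^2)$, which is not of class $\cC^2$. By Result \ref{res:Boman}, $f\notin\cA^\infty(X)$.

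\subsubsection*{The function $f$ is analytic on all analytic plots}
By Result \ref{res:BS}(2), it suffices to consider an analytic surface $p=(x,y,z_1,z_2)$ in $X$. We now regard $x,y,z_1,z_2,\rho$ as elements of $\R\{u,s\}$. If $\rho=0$ or $\rho(0)\ne0$, there is nothing to prove. Otherwise it is enough to show that the meromorphic germ $w:=x^2/\rho$ is analytic, since $f\circ p=\rho w^2$.

Suppose that it is not, and write $w$ as a fraction in lowest terms. The denominator vanishes at $0$. So does the numerator, because $0\le w\le1$ at real points. By Lemma \ref{lem:indet}, after finitely many point blow-ups there is an exceptional curve $C\cong\PP^1(\C)$ on which $w$ restricts to a non-constant rational function. Let $\nu$ denote the order of vanishing along $C$; then $\mu:=\nu(\rho)\ge1$.

We have $|\rho w|=|x|^2<1$ near $0\in\C^2$. By the identity theorem, the second equation in \eqref{eq:X} therefore holds at all complex points near $0$ with $\rho\ne0$. By continuity it holds near the generic points of $C$. The germs
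\[
a_n:=z_1+\sum_{k<n}k!\,\rho^ke_k(w),\qquad b_n:=z_2-\sum_{k<n}k!\,\rho^k
\]
are holomorphic at $0\in\C^2$, and
\[
a_n+b_ne^w=\sum_{k\ge n}k!\,\rho^k\big(e^w-e_k(w)\big)
\]
vanishes to order at least $n\mu$ at the generic points of $C$.

If $\nu(b_n)<n\mu$, then $e^w$ agrees on an open subset of $C$ with the rational function $(-a_n/b_n)|_C$. This is impossible, because $e^w$ has an essential singularity at each pole of $w|_C$. Hence $\nu(b_n)\ge n\mu$ for all $n$.

Take a holomorphic disk transversal to $C$ at a generic point, with a coordinate $\tau$ in which $\rho=\tau^\mu$. The restriction of $z_2$ to this disk is holomorphic, and its Taylor series is $\sum_kk!\,\tau^{k\mu}$. This series diverges, a contradiction. \qed

\end{document}
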